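\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\title{UNIQUENESS OF MEROMORPHIC MAPPINGS\\
WITH FEW HYPERPLANES:\\
A PROOF BY ONE POINTWISE INEQUALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the uniqueness theorem of Dethloff and Tan
for meromorphic mappings of $\mathbb{C}^m$ into $\mathbb{C}P^n$ with truncated
multiplicities and few hyperplanes. The whole statement, including the explicit
level above which multiple points may be ignored, follows by inserting one
inequality between orders of vanishing into Cartan's Second Main Theorem. The
proof uses neither a generic auxiliary hyperplane nor a pairing of the given
hyperplanes.
\end{abstract}

\section{Introduction}

By a theorem of R. Nevanlinna [10], a nonconstant meromorphic function on
$\mathbb{C}$ is determined by the inverse images of five values. H. Fujimoto [7]
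obtained an analogue for linearly nondegenerate mappings into $\mathbb{C}P^n$
and $3n+2$ hyperplanes, with multiplicities counted. Much of the later work aims
at using fewer hyperplanes and less information about multiplicities.

Throughout, $f$ and $g$ are linearly nondegenerate meromorphic mappings of
$\mathbb{C}^m$ into $\mathbb{C}P^n$, the hyperplanes $H_1,\dots,H_q$ are in
general position, and $k$ is a positive integer or $+\infty$. In the latter case
$\frac1{k+1}$ means $0$. We write $v_{(f,H_j)}(z)$ for the intersection
multiplicity of $f$ with $H_j$ at $z$, and put
$$
E_f^j:=\{z: v_{(f,H_j)}(z)\le k\},\qquad
{}^*E_f^j:=\{z: 0<v_{(f,H_j)}(z)\le k\},
$$
and likewise for $g$. The theorems below involve three conditions:

\medskip
(a) $\min\{v_{(f,H_j)},1\}=\min\{v_{(g,H_j)},1\}$ on $E_f^j\cap E_g^j$ for
$1\le j\le q$,

(b) $\dim({}^*E_f^i\cap{}^*E_f^j)\le m-2$ for $1\le i<j\le q$,

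(c) $f=g$ on $\bigcup_{j=1}^q({}^*E_f^j\cap{}^*E_g^j)$.

\medskip
\noindent The starting point is a result of L. Smiley from 1983.

\medskip
\noindent\textbf{Theorem A.} ([13]) \textit{If $k=+\infty$ and $q\ge3n+2$, then
\emph{(a), (b), (c)} imply $f=g$.}

\medskip
G. Dethloff and T. V. Tan lowered the number of hyperplanes to about
$(1+\sqrt2)n$, allowing $k$ to be finite. Their main theorem is the subject of
this paper.

\medskip
\noindent\textbf{Theorem B.} ([5], Theorem 1) \textit{Let $x,y,p$ be integers
with
$$
2\le p\le n,\qquad 1\le y\le 2n,\qquad
0\le x<\min\Big\{2n-y+1,\ \frac{(p-1)y}{n+1+y}\Big\},
$$
and let
$$
q=3n+1-x,\qquad \frac{2n(n+1+y)(3n+p-x)}{(p-1)y-x(n+1+y)}\le k\le+\infty .
$$
Suppose that \emph{(a), (b), (c)} hold, that \emph{(b)} also holds for $g$, and
that
$$
\min\{v_{(f,H_j)},p\}=\min\{v_{(g,H_j)},p\}\quad\text{on }E_f^j\cap E_g^j
\quad\text{for }1\le j\le n+1+y.
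$$
Then $f=g$.}

\medskip
The proof in [5] chooses generic auxiliary hyperplanes by a lemma of S. Ji [9].
It splits each counting function at the level $k$, and applies the Second Main
Theorem both to the whole family and to the first $n+1+y$ hyperplanes.

A different method was introduced in [6]. One sorts the hyperplanes into classes
according to the quotients $(f,H_j)/(g,H_j)$, bounds the size of the classes,
and constructs a permutation that pairs each hyperplane with one from another
class. With this pairing Z. Chen and Q. Yan proved the following.

\medskip
\noindent\textbf{Theorem C.} ([3]) \textit{Theorem A remains true for
$q\ge2n+3$.}

\medskip
Theorem C contains the case $k=+\infty$ of Theorem B. The shortest proofs of it
that we know are those of Dethloff, Quang and Tan [4] and of Cao and Yi [1].
These, like the proof of Quang's generalization [12], rest on the pairing. Cao
and Yi also treat finite $k$, with better constants than ours. However, they
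require ${}^*E_f^j={}^*E_g^j$ and impose (b) on the full inverse images, and
Theorem B assumes neither.

We show that Theorem B can be proved with none of these constructions. Our result
is the following.

\medskip
\noindent\textbf{Theorem 1.} \textit{If
\begin{equation}
2nq\Big(\frac1{q+n-1}+\frac1{k+1}\Big)<q-n-1, \tag{1.1}
\end{equation}
then \emph{(a), (b), (c)} imply $f=g$.}

\medskip
The numerical assumptions of Theorem B imply (1.1), as we check in Section 4.
Thus Theorem B holds in its entire range, and its hypothesis on the
multiplicities up to level $p$ can be deleted. Two special cases of (1.1) are
worth recording.

\medskip
\noindent\textbf{Corollary 1.} \textit{If $n\ge2$, $q=3n+1$ and
$k+1>\frac{4n(3n+1)}{n-1}$, then \emph{(a), (b), (c)} imply $f=g$.}

\medskip
\noindent\textbf{Corollary 2.} \textit{If $k=+\infty$ and
$q>n+1+\sqrt{2n(n+1)}$, then \emph{(a), (b), (c)} imply $f=g$.}

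\medskip
Corollary 1 should be compared with Corollary 1 of [5], where
$k\ge n(n+2)(6n+4)$. Corollary 2 has the number of hyperplanes of Corollary 3 of
[5], and is a special case of Theorem C.

Several ingredients of the proof come from earlier work. The functions $P_j$
below are the numerators of the auxiliary functions of [5], with a coordinate
hyperplane in place of the generic one. The bound
$\min\{a,n\}+\min\{b,n\}\le n+\min\{a,b\}$ is used in [1] and [4], in the line
of argument of [3]. The weight $\frac1{k+1}$ goes back to L. Yang's treatment of
multiple values [14], and Quang [12] also compares divisors point by point before
integrating. What we add is the observation that \emph{any} nonzero choice of the
$P_j$ will do, and that a single inequality, (3.1), then accounts for all zeros,
shared or ignored. No intermediate counting functions occur. The Second Main
Theorem is applied once to each mapping, and general position is used nowhere
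else.

The theorem of [5] on linear degeneracy for moving targets is a separate result,
which we do not consider.

\section{Preliminaries}

Let $B(r)$ and $S(r)$ be the ball and the sphere of radius $r$ about the origin
of $\mathbb{C}^m$. Let $\sigma$ be the rotation invariant probability measure on
$S(r)$, and let $\upsilon:=(dd^c\|z\|^2)^{m-1}$, where
$d^c=\frac{\sqrt{-1}}{4\pi}(\overline\partial-\partial)$.

For a holomorphic function $F\not\equiv0$ on $\mathbb{C}^m$, let $v_F(z)$ be its
order of vanishing at $z$. For a positive integer $l$ or $l=+\infty$, put
$$
N_F^{[l]}(r):=\int_1^r\frac{dt}{t^{2m-1}}
\int_{F^{-1}(0)\cap B(t)}\min\{v_F,l\}\,\upsilon,
\qquad N_F(r):=N_F^{[+\infty]}(r).
$$
For $m=1$ the inner integral is a sum. Sets of dimension at most $m-2$ do not
contribute to these integrals; for $m=1$ such sets are empty. Hence a linear
inequality between truncated orders of vanishing, valid outside such a set,
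gives the same inequality between the counting functions.

We fix reduced representations $f=(f_0:\dots:f_n)$ and $g=(g_0:\dots:g_n)$, and
use the letters $f$ and $g$ also for the corresponding vectors in
$\mathbb{C}^{n+1}$. The indeterminacy sets $\{f=0\}$ and $\{g=0\}$ have dimension
at most $m-2$. We write $(f,H)$ for the value at $f$ of a fixed linear form
defining the hyperplane $H$. The characteristic function is
$$
T_f(r):=\int_{S(r)}\log\|f\|\,\sigma-\int_{S(1)}\log\|f\|\,\sigma .
$$
It tends to infinity with $r$, since $f$ is nonconstant. We put
$T(r):=T_f(r)+T_g(r)$.

Jensen's formula says that $N_F(r)=\int_{S(r)}\log|F|\,\sigma+O(1)$. It gives at
once the first of the two classical facts that we need.

\medskip
\noindent\textbf{First Main Theorem.} \textit{If $F\not\equiv0$ is holomorphic
and $|F|\le C\|f\|^q\|g\|^q$ for a constant $C$, then $N_F(r)\le qT(r)+O(1)$.}

\medskip
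\noindent\textbf{Second Main Theorem.} (Cartan [2]; for arbitrary $m$ see [8],
or [11], Theorem 3.1.) \textit{For a linearly nondegenerate meromorphic mapping
$f:\mathbb{C}^m\to\mathbb{C}P^n$ and $q\ge n+1$ hyperplanes $H_j$ in general
position,
$$
(q-n-1)T_f(r)\le\sum_{j=1}^qN_{(f,H_j)}^{[n]}(r)+o(T_f(r))
$$
as $r\to\infty$ outside a set of finite Lebesgue measure.}

\section{Proof of Theorem 1}

Assume that $f\ne g$. Note that (1.1) forces $q>n+1$. Put $F_j:=(f,H_j)$ and
$G_j:=(g,H_j)$; by nondegeneracy these functions are not identically zero. The
vector $F_jg-G_jf$ is not identically zero either, since otherwise
$g=(G_j/F_j)f$. Let $P_j\not\equiv0$ be any one of its components, and set
$$
P:=\prod_{j=1}^qP_j,\qquad Q:=\prod_{j=1}^qF_jG_j .
$$

\noindent\textbf{Lemma 3.1.} \textit{Outside a set of dimension at most $m-2$,
\begin{equation}
\sum_{j=1}^q\big(\min\{v_{F_j},n\}+\min\{v_{G_j},n\}\big)
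\le 2n\Big(\frac{v_P}{q+n-1}+\frac{v_Q}{k+1}\Big). \tag{3.1}
\end{equation}}

\noindent\textbf{Proof.} Take $z$ outside the two indeterminacy sets and the
intersections in (b). Write $a_j:=v_{F_j}(z)$ and $b_j:=v_{G_j}(z)$, so that
$v_Q(z)=\sum_j(a_j+b_j)$.

An index with $a_j=b_j=0$ contributes nothing to the left side. An index with
$\max\{a_j,b_j\}>k$ contributes at most $2n\le2n(a_j+b_j)/(k+1)$. So these
indices together contribute at most $2nv_Q(z)/(k+1)$.

Any other index $j$ has $1\le a_j,b_j\le k$ by (a), and by (b) there is at most
one such index. Suppose there is one, and put $c:=\min\{a_j,b_j,n\}$. By (c) the
vectors $f(z)$ and $g(z)$ are proportional, so all of $P_1,\dots,P_q$ vanish at
$z$. Moreover $P_j$, being a component of $F_jg-G_jf$, vanishes to order at least
$c$. Hence $v_P(z)\ge q-1+c$. The contribution of $j$ is at most
$$
n+c\ \le\ 2n\,\frac{q-1+c}{q+n-1}\ \le\ 2n\,\frac{v_P(z)}{q+n-1},
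$$
where the first inequality holds because
$$
2n(q-1+c)-(n+c)(q+n-1)=(n-c)(q-n-1)\ge0.
$$
This proves (3.1).\hfill$\square$

\medskip
Both $|P|$ and $|Q|$ are bounded by a constant times $\|f\|^q\|g\|^q$. We apply
in turn the Second Main Theorem for $f$ and $g$, Lemma 3.1, and the First Main
Theorem. As $r\to\infty$ outside a set of finite measure, we obtain
\begin{align*}
(q-n-1)T(r)
&\le\sum_{j=1}^q\big(N_{F_j}^{[n]}(r)+N_{G_j}^{[n]}(r)\big)+o(T(r))\\
&\le2n\Big(\frac{N_P(r)}{q+n-1}+\frac{N_Q(r)}{k+1}\Big)+o(T(r))\\
&\le2nq\Big(\frac1{q+n-1}+\frac1{k+1}\Big)T(r)+o(T(r)).
\end{align*}
This contradicts (1.1). Therefore $f=g$.\hfill$\square$

\section{Proof of Theorem B}

It suffices to verify (1.1). Put
$$
\delta:=\frac{(p-1)y}{n+1+y}-x>0 .
$$
Since $3n+p-x=q+p-1$, the assumption on $k$ reads $k\ge2n(q+p-1)/\delta$. Also
$x=2n-(q-n-1)$, and $x<2n-y+1$ gives $y\le q-n-1$, whence
$\frac{y}{n+1+y}\le\frac{q-n-1}{q}$. So, whether $k$ is finite or not,
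\begin{align*}
\frac{2n(q+p-1)}{k+1}<\delta
&\le\frac{(p-1)(q-n-1)}{q}+(q-n-1)-2n\\
&=\frac{(q+p-1)(q-n-1)}{q}-2n .
\end{align*}
Multiplying by $q/(q+p-1)$, we get
$$
2nq\Big(\frac1{q+p-1}+\frac1{k+1}\Big)<q-n-1 .
$$
As $p\le n$, this implies (1.1), and Theorem 1 gives $f=g$.\hfill$\square$

\end{document}
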